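\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\def\ep{\varepsilon}
\def\FF{\mathcal{F}}
\def\DD{\mathcal{D}}
\def\OPT{\mathrm{OPT}}

\title{Instance optimality in distributed data streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the communication needed to track a dataset that receives insertions
and deletions at $k$ remote sites. In the worst case it is linear in the length
of the stream. Known guarantees therefore assume random input, or depend on a
stream parameter such as variability, or compare an algorithm for one problem
with a restricted class of rivals.

We show that one deterministic protocol can compete, on every stream, with
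\emph{all} protocols that never err. The competitor may be chosen after the
stream is known, and pays only for its messages and for the code that its sites
run. For counts, item frequencies, quantiles, range counts, and any other
family of additive statistics, our protocol has error $(1+\delta)\ep$ and is
within a factor $O(w/\delta)$ of the best competitor with error $\ep$. Here $w$
is the word length, which is logarithmic in $k$ and the other parameters. For
an arbitrary function of $w$-bit local states the factor is $O(kw)$, with no
loss of accuracy.

Both factors are optimal apart from the word length. The restriction to
competitors that never err is also necessary: against bounded-error protocols
there is no polylogarithmic factor, even with two sites.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In distributed monitoring, as formalized by Cormode, Muthukrishnan, and Yi
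\cite{CMY}, updates to a dataset arrive at $k$ sites. A coordinator must know
some function of the dataset at all times, and the cost is the communication
between it and the sites. When there are only insertions, nearly tight
worst-case bounds are known for counts, frequencies, and quantiles
\cite{CMY,YZ13,HYZ} and for frequency moments \cite{HXZW,WXZ}.

With deletions, even counting has linear cost in the worst case \cite{ABC}, so
worst-case analysis cannot tell a good protocol from one that forwards every
update. Liu, Radunovi\'c, and Vojnovi\'c \cite{LRV} responded by assuming
random inputs. Felber and Ostrovsky \cite{FO} introduced the \emph{variability}
$v=\sum_t\min\{1,|f(t)-f(t-1)|/|f(t)|\}$ and tracked a counter $f$
deterministically with $O(kv/\ep)$ messages. They extended this to item
frequencies, and asked how far variability accounts for the difficulty of
general functions.

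Practical protocols exploit structure that variability does not see. They give
more of the error allowance to noisy sites \cite{OJW}, let sites stay silent
while they follow a prediction \cite{CG}, or assign geometric safe zones
\cite{SSK,KSA}. Some choices of this kind have competitive analyses. Davis,
Edmonds, and Impagliazzo \cite{DEI} divide an error allowance among sites, with
a ratio logarithmic in $k$ when the online allowance is larger by a constant
factor. Yi and Zhang \cite{YZ09} treat a single site, with and without
predictions. Tang, Li, and Tao \cite{TLT} consider several sites connected by a
tree, and M\"acker, Malatyali, and Meyer auf der Heide \cite{MMM} track which
sites hold the largest values. Each of these analyses fixes a problem and a
form for the rival algorithm.

What one would like is a protocol that is cheap on every stream on which any
protocol is cheap, whatever the reason. This is instance optimality in the
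sense of Fagin, Lotem, and Naor \cite{FLN}.

\paragraph{Our contributions}
We construct such a protocol. Let $\OPT(\sigma)$ be the least number of bits
with which any protocol that never errs can install its code at the sites and
then monitor the stream $\sigma$. That protocol must be correct on all streams.
However, its sites may use unlimited memory and any prediction method, and its
coordinator may have $\sigma$ built in free of charge. For additive statistics
our protocol has $1+\delta$ times the error and uses
\[
  O\big(\min\{k,1/\delta\}\big)\cdot\OPT(\sigma)
\]
messages of logarithmic length on every stream $\sigma$. For an arbitrary
function it has the same error as the competitor and uses
$O(k)\cdot\OPT(\sigma)$ messages, each carrying at most one local state.

In section \ref{sec:cover} we define a static parameter $\kappa$ of a problem,
its cover number, and bound it in these two cases. In section \ref{sec:upper}
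we prove the main theorem, that $O(\kappa)\cdot\OPT(\sigma)$ messages suffice.
The algorithm learns the competitor's behavior separately on each link and
never broadcasts, which is why no factor of $k$ need appear. In section
\ref{sec:lower} we show that the factor $\min\{k,1/\delta\}$ is necessary, and
that the theorem is false for bounded-error competitors. Section
\ref{sec:framework} discusses particular problems.

As is usual in communication complexity, the main theorem places no bound on
local computation. For the counter of \cite{FO} we also give a polynomial-time
protocol, whose guarantee does not charge the competitor for code.

\paragraph{Problem definition}
Site $i$ has a state $x_i(t)$ in a finite set $X_i$, and
$x(t)=(x_1(t),\ldots,x_k(t))$. Everyone knows $x(0)$. An update changes the
state of one site in a way permitted at that site, and every interleaving of
permitted updates is a legal stream. Thus we may require that an item be
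deleted at a site that holds it, or allow local counts of either sign. We do
not allow promises that tie different sites together.

Our upper bounds hold in two timing models. In the \emph{asynchronous} model,
used in \cite{FO}, one site is updated at each step $t\ge1$, and only that site
is active. There is no common clock, and streams have any finite length $n$. In
the \emph{synchronous} model $n$ is fixed, every party is active at every step
and knows $t$, and any set of sites may be updated. All parties are active at
step $0$ in both models. The \emph{clock reading} $c(t)$ is $0$ in the first
model and $t$ in the second.

In a step, each active site sends zero or more messages. If the coordinator is
active or has received a message, it may then send messages to sites one at a
time, each followed by zero or more replies. Its answer depends only on what it
has seen. A site acts according to a \emph{strategy}, which may use its past
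updates, messages, clock readings, and private coins. A message costs its
length plus a header of $b$ bits. We take $b=\lceil\log_2 2k\rceil$ in the
asynchronous model and $b=\lceil\log_2 2k(n+1)\rceil$ in the synchronous one.

A \emph{problem} gives each state $x$ a nonempty set $Y(x)$ of \emph{correct}
answers and a set $Y^+(x)\supseteq Y(x)$ of \emph{acceptable} answers. A
\emph{competitor} is a protocol whose answer is correct after every step of
every stream, for every outcome of its private coins. Our protocols must always
give acceptable answers.

Fix any countable \emph{library} of strategies with distinct binary names, for
example all programs in some language. We assume that it contains the strategy
that forwards every update. Then
\[
  \OPT(\sigma)=\min\Big\{\sum_{i=1}^k\big(b+|\mathrm{name}(p_i)|\big)
  +\text{cost of the execution}\Big\},
\]
where the minimum is over all executions on $\sigma$ of all competitors whose
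site strategies $p_1,\ldots,p_k$ are in the library. The coordinator is
unrestricted. Some charge for the sites' code is needed, since synchronous
sites with their own updates built in would never have to speak.

Our main example is an \emph{additive problem}. It has a finite set $Q$ of
statistics $q(x)=\sum_i q_i(x_i)$, where each $q_i$ takes integer values in
$[-N,N]$. One statistic $\tau\in Q$ is the \emph{scale}. An answer
$(\hat q)_{q\in Q}$ is correct if
\[
  |\hat q-q(x)|\le\ep|\tau(x)|\qquad\text{for all }q\in Q,
\]
and acceptable if this holds with $(1+\delta)\ep$ in place of $\ep$. We assume
$0<\ep\le1/4$ and $0\le\delta\le1$. The \emph{counter} is the case
$X_i=\{-N,\ldots,N\}$, $x(0)=0$, with the single statistic $f(x)=\sum_i x_i$.

\section{The cover number}
\label{sec:cover}

We begin with what a competitor's coordinator can know. A \emph{box} is a
nonempty set $A=A_1\times\cdots\times A_k$ with \emph{sides}
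$A_i\subseteq X_i$. It is \emph{safe} if one answer is correct for all of its
points. The \emph{transcript} $\pi_i(t)$ of link $i$ is a list of blocks: one
for step $0$, and one for each later step up to $t$ in which the link was used.
A block lists that step's messages on the link with their directions, together
with the clock reading.

\begin{lemma}
\label{lem:box}
There are sets $S_i(p,\pi,c)\subseteq X_i$, depending only on a strategy $p$, a
transcript $\pi$, and a clock reading $c$, with the following property. In any
execution of a competitor with site strategies $p_1,\ldots,p_k$, the box
$\prod_i S_i(p_i,\pi_i(t),c(t))$ contains $x(t)$ and is safe, for every $t$.
\end{lemma}

This is the rectangle property of communication protocols, adapted to streams;
the proof is in appendix \ref{app:box}. What matters to us is that side $i$ is
described by the bits on link $i$ alone.

Our protocol keeps a box $B$ as its guess at the competitor's box $A$. The
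guess can fail in two ways. If a site's state leaves $B_i$, then that site has
found a point of $A_i$ that we had ruled out, and one message tells us so. If
instead $B$ is too large to have a common acceptable answer, then $A$ rules out
something that we allow. In this case we do not know which site to correct, and
it would be too costly to contact them all. We therefore ask how well one can
guess the site.

States may be too long to send, so we send partial descriptions. Fix for each
site a family $\FF_i$ of at most $2^s$ subsets of $X_i$, called
\emph{features}. A state \emph{has} the features that contain it. A set $A_i$
\emph{excludes} a feature $F$ if $A_i\cap F=\emptyset$.

A \emph{cover} of a box $B$ puts weights $\lambda(i,F)\ge0$ on features
$F\in\FF_i$ that meet $B_i$, in such a way that
\[
  \sum_{(i,F)\,:\,A_i\text{ excludes }F}\lambda(i,F)\;\ge\;1
  \qquad\text{for every safe box $A$ that meets $B$.}
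\]
The problem has \emph{cover number} at most $\kappa$ if every box with no
common acceptable answer has a cover of total weight at most $\kappa$. A
feature drawn in proportion to such a cover is excluded by the competitor's box
with probability at least $1/\kappa$, whatever the competitor is.

\subsection{Problems with small cover number}

\begin{theorem}
\label{thm:additive}
Every additive problem has cover number at most $\min\{2k,12/\delta\}$, with
$s=O(\log(2N|Q|))$.
\end{theorem}

\begin{proof}
The features of site $i$ are the sets $\{x_i:q_i(x_i)=a,\ \tau_i(x_i)=a'\}$,
for $q\in Q$ and integers $a,a'\in[-N,N]$. Let $B$ have no common acceptable
answer. Define
\[
  \omega_i(q)=\max_{B_i}q_i-\min_{B_i}q_i,\qquad
  \omega=\max_{q\in Q}\sum_i\omega_i(q),\qquad
  T=\max_B|\tau|,
\]
and
\[
  \Delta=\max_{q\in Q,\ x,x'\in B}
  \Big(q(x)-q(x')-\ep|\tau(x)|-\ep|\tau(x')|\Big).
\]

We first show that $\Delta$ is large. Taking the extreme points of the
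statistic that attains $\omega$ gives
\begin{equation}
\label{eq:d1}
  \Delta\ge\omega-2\ep T.
\end{equation}
Finitely many intervals with no common point include two that are disjoint. So
some $q$ and $x,x'\in B$ satisfy
$q(x)-q(x')>(1+\delta)\ep(|\tau(x)|+|\tau(x')|)$. Since $\tau\in Q$, we have
$|\tau|\ge T-\omega$ throughout $B$. Hence $\Delta>0$ and
\begin{equation}
\label{eq:d2}
  \Delta\ge2\delta\ep(T-\omega).
\end{equation}
Adding $\delta$ times \eqref{eq:d1} to \eqref{eq:d2} gives
$(1+\delta)\Delta\ge\delta(1-2\ep)\omega$, and so $\Delta\ge\delta\omega/4$.

Now let $q,x,x'$ attain $\Delta$, and put
\[
  \gamma_i=\frac{\omega_i(q)+2\ep\,\omega_i(\tau)}{\Delta}.
\]
At site $i$, put weight $\min\{1,\gamma_i\}$ on the feature that records the
values of $q_i$ and $\tau_i$ at $x_i$. Add the same weight to the feature that
records their values at $x_i'$. The total is at most $2k$, and also at most
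$3\omega/\Delta\le12/\delta$.

To see that this is a cover, let $A$ be safe and let $z\in A\cap B$. Let $I$ be
the set of sites at which $A$ excludes at least one of the two features. We
form points $u,u'\in A$. For $i\notin I$, choose $u_i,u_i'\in A_i$ with the
same values of $q_i$ and $\tau_i$ as $x_i,x_i'$ respectively. For $i\in I$, put
$u_i=u_i'=z_i$. Because $z\in B$,
\begin{align*}
  q(u)-q(u')&\ge q(x)-q(x')-\sum_{i\in I}\omega_i(q),\\
  |\tau(u)|+|\tau(u')|&\le|\tau(x)|+|\tau(x')|+2\sum_{i\in I}\omega_i(\tau).
\end{align*}
One answer is correct for both $u$ and $u'$, so
\[
  0\;\ge\;q(u)-q(u')-\ep|\tau(u)|-\ep|\tau(u')|
  \;\ge\;\Delta-\Delta\sum_{i\in I}\gamma_i.
\]
Thus $\sum_{i\in I}\gamma_i\ge1$, which implies
$\sum_{i\in I}\min\{1,\gamma_i\}\ge1$.
\end{proof}

Our second class has no additive structure. In an \emph{interval problem} each
$Y(x)$ is a closed real interval. This includes tracking any real function $f$,
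exactly or with additive or relative error, and the threshold problems of
\cite{CMY}. For $0\le r<k$, we say that the problem \emph{allows $r$ outliers}
if $Y^+(x)$ is the smallest interval containing $Y(x')$ for every $x'$ that
differs from $x$ at no more than $r$ sites. When $r=0$, acceptable and correct
mean the same thing.

\begin{theorem}
\label{thm:general}
Consider an interval problem that allows $r$ outliers. Write $\prod_i X_i$ as a
union of boxes on each of which $Y^+$ is constant, and take their sides as
features. Then the cover number is at most $2k/(r+1)$. In particular, using
single points as boxes, this holds with $s=\lceil\max_i\log_2|X_i|\rceil$.
\end{theorem}

\begin{proof}
If $B$ has no common acceptable answer, there are $x,x'\in B$ with $Y^+(x)$ and
$Y^+(x')$ disjoint. Take boxes $C\ni x$ and $C'\ni x'$ from the union, and put
weight $1/(r+1)$ on each of their $2k$ sides. Let $A$ be safe with answer $y$.
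By symmetry we may assume $y\notin Y^+(x)$. If $A$ excluded at most $r$ sides
of $C$, some $a\in A$ and $z\in C$ would differ at no more than $r$ sites. Then
$y\in Y(a)\subseteq Y^+(z)=Y^+(x)$, a contradiction.
\end{proof}

\paragraph{Remarks}
The case $r=0$ rests on the observation of Aho, Ullman, and Yannakakis
\cite{AUY} that certificates for different answers must conflict at some party.
Fractional covers of certificates were used by Cicalese and Laber \cite{CL} for
the competitive evaluation of a function on one fixed input.

\section{Upper bounds}
\label{sec:upper}

Throughout this section the problem has cover number at most $\kappa$, where
$1\le\kappa\le2k$.

\begin{theorem}
\label{thm:main}
In either timing model, and for every library, there is a deterministic
protocol that always gives an acceptable answer and sends
$O(\kappa\cdot\OPT(\sigma))$ messages of $s$ bits on every stream $\sigma$. The
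implied constant is absolute.
\end{theorem}

Combining this with theorems \ref{thm:additive} and \ref{thm:general} gives the
bounds in the abstract.

\begin{corollary}
\label{cor:main}
On every stream, the ratio of this protocol's cost to $\OPT(\sigma)$ is
\begin{itemize}
\item $O\big(\min\{k,1/\delta\}\,(b+\log(N|Q|))\big)$ for an additive problem;
\item $O\big(\frac{k}{r+1}\,(b+s)\big)$ for an interval problem that allows $r$
  outliers.
\end{itemize}
\end{corollary}

\subsection{Filters and schedules}

We first replace the competitor by something that can be learned. A
\emph{filter} $h$ for site $i$ specifies a set $h[c]\subseteq X_i$ for each
clock reading $c$; different filters may specify the same sets. A \emph{menu}
for site $i$ consists of a countable set $H_i$ of filters, a starting filter
$h_i(-1)$, and transition probabilities $\mu_i(h,h')$ with
$\sum_{h'}\mu_i(h,h')=1$.

A \emph{schedule} for a stream is a choice of $h_i(t)\in H_i$ for all $i$ and
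$0\le t\le n$ such that each box $A(t)=\prod_i h_i(t)[c(t)]$ contains $x(t)$
and is safe. A \emph{change} is a pair $(i,t)$ with $h_i(t)\ne h_i(t-1)$. We
write $m$ for the number of changes, and we require that the \emph{price}
\[
  \Lambda=\sum_{\text{changes }(i,t)}\ln\frac{1}{\mu_i(h_i(t-1),h_i(t))}
\]
be finite. A schedule may depend on the whole stream. We only use menus for
which every stream has a schedule.

\begin{lemma}
\label{lem:menus}
For every library there are menus for which every stream $\sigma$ has a
schedule with $\Lambda+mb=O(\OPT(\sigma))$.
\end{lemma}

\begin{proof}
Let $H_i$ be the set of binary strings, and start at the empty string. For
nonempty $u$ put $\mu_i(z,zu)=4^{-|u|}$. These probabilities sum to
$\sum_{\ell\ge1}2^\ell4^{-\ell}=1$.

Fix a self-delimiting encoding of names and blocks. A name of length $\ell$
takes $O(\ell+1)$ bits, an empty block takes $O(b)$ bits, and any other block
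takes at most a constant times the cost of its messages. A string that encodes
the name of $p$ followed by the blocks of $\pi$ specifies the sets
$S_i(p,\pi,c)$. Any other string specifies the empty set.

Take an execution that attains $\OPT(\sigma)$, and let $h_i(t)$ encode $p_i$
and $\pi_i(t)$. By lemma \ref{lem:box} the resulting boxes are safe and contain
$x(t)$. Each change appends to a string, so
$\Lambda=\ln4\cdot\sum_i|h_i(n)|=O(\OPT(\sigma))$. There are $k$ changes at
step $0$ and at most one per message afterward, so $mb\le\OPT(\sigma)$.
\end{proof}

\subsection{Reports and warnings}

Our two algorithms share a template. It combines weighted majority voting
\cite{LW}, weight sharing as in Herbster and Warmuth \cite{HW}, and the
doubling step of Clarkson \cite{Cla}. Put
\[
  \theta=\frac{1}{4\kappa},\qquad\alpha=\frac{1}{32\kappa}.
\]

Site $i$ and the coordinator hold identical copies of a weight function $w_i$
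on $H_i$, with total weight $|w_i|$. To \emph{mix} $w_i$ is to move its weight
along $j$ random transitions of $\mu_i$, where $j\ge0$ has probability
$(1-\alpha)\alpha^j$. That is, $w_i$ becomes
$\sum_j(1-\alpha)\alpha^j\,w_i\mu_i^j$. This is a deterministic operation, and
it preserves $|w_i|$. Initially we put weight $1$ on the starting filter and
mix.

At clock reading $c$, a filter $h$ excludes a feature if $h[c]$ does. A feature
of site $i$ is \emph{trusted} if the filters that exclude it have total weight
at most $\theta|w_i|$. Let $B_i$ be the set of states that have only trusted
features, and let $B=\prod_iB_i$. These sets are recomputed whenever the
weights or the clock reading change.

\begin{itemize}
\item \textsc{Report}. Whenever site $i$ is active or has received a message,
  it repeats the following until $x_i\in B_i$. It sends an untrusted feature
  $F$ of $x_i$. Both ends set to zero the weight of each filter that excludes
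  $F$, and then mix $w_i$.
\item \textsc{Warn}. When the reports are in, the coordinator repeats the
  following until $B$ has a common acceptable answer. It takes a cover
  $\lambda$ of $B$ of weight at most $\kappa$, chooses $(i,F)$ with
  $\lambda(i,F)>0$, and sends $F$ to site $i$. Both ends double the weight of
  each filter that excludes $F$, and then mix $w_i$. The coordinator collects
  any reports that result.
\item \textsc{Answer}. The coordinator gives an answer that is acceptable
  throughout $B$.
\end{itemize}

The algorithms differ only in how they choose $(i,F)$. A site checks $B_i$
whenever its state, its weights, or the clock reading changes. So $x(t)\in B$
whenever the coordinator examines $B$, and at the end of every step. The answer
is therefore acceptable provided that the step ends, which will follow from the
message bounds.

Fix a stream and any schedule for it, and consider any finite initial part of
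the execution. Suppose that it has $R$ reports and $M$ warnings, and put
$J=R+M$. Call a warning $(i,F)$ at step $t$ a \emph{hit} if the scheduled
filter $h_i(t)$ excludes $F$. Let $\Phi$ be the number of hits.

\begin{lemma}
\label{lem:local}
$(1-\alpha)^J\alpha^m e^{-\Lambda}\,2^{\Phi}\;\le\;e^{\theta(M-R)}$.
\end{lemma}

\begin{proof}
We bound $\prod_i|w_i|$, which is initially $1$, from both sides. A reported
feature is untrusted, so a report multiplies $|w_i|$ by at most $1-\theta$. A
feature in a warning meets $B_i$ and is therefore trusted, so a warning
multiplies $|w_i|$ by at most $1+\theta$. Hence
$\prod_i|w_i|\le e^{\theta(M-R)}$.

For the lower bound, follow the weight of the scheduled filter from one message
on link $i$ to the next. There is exactly one mix between them, and one before
the first message. Suppose that the schedule makes $j$ changes at site $i$ in
that period, with total price $\ell$. Then the mix carries at least a fraction
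$(1-\alpha)\alpha^je^{-\ell}$ of the old scheduled filter's weight to the new
one. A report leaves the scheduled filter's weight unchanged, because $x_i(t)$
lies in both $h_i(t)[c(t)]$ and the reported feature. A warning doubles that
weight if it is a hit, and otherwise leaves it unchanged. Multiplying over all
messages on all links shows that $\prod_i|w_i|$ is at least the left side.
\end{proof}

It remains to make sure that about a $1/\kappa$ fraction of the warnings are
hits.

\subsection{The deterministic algorithm}

The coordinator keeps one more weight function, $W$, on
$H_1\times\cdots\times H_k$. The sites never need to know it. Its purpose is to
favor the schedules that have been hit least often. Initially $W$ has weight
$1$ on the tuple of starting filters. To mix $W$ we again make $j$ transitions
with probability $(1-\alpha)\alpha^j$, each at an independent uniformly random
site. For each warning the coordinator does the following.

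\begin{itemize}
\item Mix $W$. Then set to zero the weight of each tuple whose box, at the
  current clock reading, is unsafe or does not meet $B$.
\item Choose $(i,F)$ with $\lambda(i,F)>0$ such that the tuples whose $i$th
  filter excludes $F$ have weight at least $|W|/\kappa$.
\item Halve the weights of those tuples.
\end{itemize}

The choice is possible. Each remaining tuple excludes features of
$\lambda$-weight at least $1$, so
\[
  \sum_{(i,F)}\lambda(i,F)\cdot
  W(\text{tuples whose $i$th filter excludes $F$})\;\ge\;|W|,
\]
while the total weight of $\lambda$ is at most $\kappa$.

\begin{theorem}
\label{thm:det}
If a stream has a schedule with $m$ changes and price $\Lambda$, then the
deterministic algorithm sends at most
$16\kappa\,(\Lambda+m\ln(32k\kappa))$ messages on it.
\end{theorem}

\begin{proof}
Each warning multiplies $|W|$ by at most $1-1/(2\kappa)\le e^{-2\theta}$. The
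scheduled tuple is never set to zero, because $A(t)$ is safe and
$x(t)\in A(t)\cap B$. Its weight is halved exactly at the hits. Following that
weight from one warning to the next, as in lemma \ref{lem:local}, gives
\[
  (1-\alpha)^M(\alpha/k)^me^{-\Lambda}\,2^{-\Phi}\;\le\;e^{-2\theta M}.
\]
When we multiply this by the inequality of lemma \ref{lem:local}, the hits
cancel:
\[
  (1-\alpha)^{J+M}(\alpha^2/k)^me^{-2\Lambda}\;\le\;e^{-\theta J}.
\]
Since $1-\alpha\ge e^{-2\alpha}$, the first factor is at least
$e^{-4\alpha J}=e^{-\theta J/2}$. Therefore
\[
  J\;\le\;\frac{2}{\theta}\Big(2\Lambda+m\ln\frac{k}{\alpha^2}\Big)
  \;\le\;16\kappa\,\big(\Lambda+m\ln(32k\kappa)\big).
\]
This holds for every finite initial part of the execution. So the execution is
finite and obeys the same bound.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Use the menus of lemma \ref{lem:menus} in theorem \ref{thm:det}. Since
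$\kappa\le2k$ we have $\ln(32k\kappa)=O(b)$. Each message names one feature.
\end{proof}

\subsection{The randomized algorithm}

Randomization lets us do without $W$. The coordinator draws $(i,F)$ with
probability proportional to $\lambda(i,F)$. Its answers are still always
acceptable.

\begin{theorem}
\label{thm:rand}
If a stream has a schedule with $m$ changes and price $\Lambda$, then the
randomized algorithm sends at most $6\kappa\,(\Lambda+m\ln(32\kappa))$ messages
on it in expectation.
\end{theorem}

\begin{proof}
Stop the execution if it reaches $J_0$ messages. Conditioned on the past, each
warning is a hit with probability at least $1/\kappa=4\theta$. Hence
$E(\Phi)\ln2\ge2\theta E(M)$. Taking logarithms in lemma \ref{lem:local} gives
\[
  \Phi\ln2+\theta(R-M)-2\alpha J\;\le\;\Lambda+m\ln(1/\alpha).
\]
In expectation the left side is at least
$(\theta-2\alpha)E(J)=3E(J)/(16\kappa)$. Now let $J_0\to\infty$.
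\end{proof}

\section{Lower bounds}
\label{sec:lower}

For additive problems, corollary \ref{cor:main} makes two concessions: it
allows slightly more error than the competitor has, and it requires the
competitor never to err. We show that both are needed, already in the
asynchronous model. A protocol has \emph{bounded error} if, on every stream and
at every step, its answer meets the required accuracy with probability at least
$2/3$. It may use public coins.

\subsection{The bound for deterministic competitors}

\begin{theorem}
\label{thm:lb1}
Consider the counter with $\pm1$ updates. Let $g$ be an integer with
$2\le g\le k$ and $g\delta\le1/4$, and let $N\ge g/\ep$. For every
bounded-error protocol $U$ with accuracy $(1+\delta)\ep$ and every $\ell$,
there is a stream on which
\begin{enumerate}
\item $U$ sends at least $g\ell/60$ messages in expectation, and
\item some deterministic competitor sends at most $4\ell+2g/\ep$ messages of
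  $O(1)$ bits.
\end{enumerate}
The competitor's sites all use one fixed strategy.
\end{theorem}

The proof is in appendix \ref{app:lb1}. It follows the pattern of lower bounds
for paging \cite{ST}, and related bounds for filter algorithms appear in
\cite{DEI,MMM}. The error allowance has room for $g-1$ noisy sites but not for
$g$. The competitor knows which site will be quiet next, while $U$ has to
search for it.

Let $\ell$ grow, with $k\ge2$, $\delta\le1/8$, and any library that contains
the fixed strategy. The theorem then shows that the ratio to $\OPT$ must be
$\Omega(\min\{k,1/\delta\})$. With $\delta=0$ the counter is an interval
problem with no outliers, so the factor $k$ for general functions is necessary
as well.

\subsection{The bound for bounded-error competitors}

Next we show that theorem \ref{thm:main} has no analogue for competitors that
may err, even if they are also charged for their coordinator's code.

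\begin{theorem}
\label{thm:lb2}
For every sufficiently large $K$ there is an item frequency problem with two
sites and with $|Q|,N,1/\ep\le K^{O(1)}$, in which an update may insert or
delete many copies of an item, and there is a set $\Sigma$ of streams, such
that the following hold.
\begin{enumerate}
\item There are bounded-error protocols $P_0,\ldots,P_{K-1}$ with accuracy
  $\ep$, each described by $O(\log K)$ bits, such that every stream in $\Sigma$
  costs $O(\log K)$ under one of them.
\item Every bounded-error protocol with accuracy $2\ep$ has expected cost
  $\Omega(K)$ on some stream in $\Sigma$.
\end{enumerate}
\end{theorem}

The proof is in appendix \ref{app:lb2}. The sites must confirm that two vectors
are close in every coordinate. Protocol $P_\rho$ rounds both to a grid with
offset $\rho$ and tests the results for equality. A protocol that does not know
$\rho$ cannot cheaply tell whether a good offset exists, and it cannot cheaply
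confirm closeness without one.

\section{Instance optimality as a framework}
\label{sec:framework}

We close by spelling out the results for the problems considered in \cite{FO}.

\subsection{Counting}

For the asynchronous counter, the role of $\OPT$ can be played by an explicit
stream parameter. Let each menu consist of the $K\le(2N+1)^2$ integer intervals
in $[-N,N]$, with starting filter $\{0\}$ and uniform transitions. Define
$v^*(\sigma)$ to be the least number of changes in a schedule for $\sigma$.

\begin{theorem}
\label{thm:counter}
Every competitor for the asynchronous counter sends at least $v^*(\sigma)$
messages on every stream $\sigma$, whatever its code and message lengths. The
randomized algorithm sends $O(\kappa\log(\kappa N))\,v^*(\sigma)$ messages in
expectation, where $\kappa=\min\{2k,12/\delta\}$. It uses $O(N^3+k)$ arithmetic
operations per message and one table lookup per update.
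\end{theorem}

\begin{proof}
Take the boxes of lemma \ref{lem:box}. At step $0$ the answer must be $0$,
which is correct only where $f=0$, so every side is $\{0\}$. Afterward side $i$
changes only when link $i$ is used. Replace each side by the smallest interval
containing it. This preserves the minimum and maximum of $f$ on the box. It
also preserves safety, because the values of $f$ for which a given answer is
correct form an interval. We obtain a schedule with at most one change per
message.

The upper bound is theorem \ref{thm:rand} with $\Lambda=m\ln K$. Mixing
replaces $w_i(h)$ by $(1-\alpha)w_i(h)+\alpha|w_i|/K$. The nonempty features
are single values, so $B_i$ can be tabulated in $O(KN)$ operations. The answer,
and the cover of theorem \ref{thm:additive}, depend only on the least and
greatest element of each $B_i$.
\end{proof}

This special case is the one closest to \cite{DEI}, and for large constant
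slack we do not improve their ratio. For unit updates the deterministic
algorithm of \cite{FO} is a competitor, so $v^*=O(kv/\ep)$. On the other hand,
$v^*$ can be much smaller than $v$. Let the count climb to
$\lceil k/\ep\rceil$, and then let each site move back and forth between its
value and the next larger one. Then $v$ grows linearly with $n$, while $v^*$
stays bounded.

In the synchronous model we may add time-dependent filters to the menus, such
as bands around linear or periodic predictions. With $K$ filters per site, the
same algorithm sends $O(\kappa\log(\kappa K))$ expected messages for each
change in the best offline assignment of filters. Its work per step and per
message is polynomial in $K$, $N$, and $k$.

\subsection{Tracking item frequencies and quantiles}

Let each site hold at most $N$ items from an ordered universe of size $u$, and
let the scale be the size $|D|$ of the whole dataset. Item frequencies, ranks,
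and range counts are all additive, with $|Q|\le u^2+1$. In the asynchronous
model the ratio in corollary \ref{cor:main} is then
$O(\frac1\delta\log(kNu))$, which does not depend on $\ep$.

Our definition requires the competitor to track the scale. For ranks this is
automatic, since $|D|$ is the rank of the largest element. For frequencies it
is an added requirement, but constant accuracy is enough. If $1/(4\ep)$ is an
integer, multiply each frequency by it and use error parameter $1/4$. The
competitor then needs the frequencies to within $\ep|D|$, and needs $|D|$ only
to within $|D|/4$.

\subsection{General functions}

The variability of $f$ does not bound the deterministic cost of tracking a
general function, even with two sites. Take $f=\max\{x_1,x_2\}$ with
$x_i\in\{1,2\}$ and $\ep=1/4$, starting at $(2,2)$. In that state at least one
site must be ready to report a drop to $1$, since otherwise both could drop
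unnoticed. Lower that site and raise it again. Repeating this forces $n/2$
messages on a stream with $v=0$.

Corollary \ref{cor:main} does apply to every function. Its messages can also be
much shorter than a local state. Suppose that a deterministic protocol computes
$f$ on a fixed input with at most $s$ bits on each link. Its transcripts
partition the states into boxes on which $f$ is constant, with $2^{O(s)}$ sides
per site. By theorem \ref{thm:general}, $f$ can then be tracked within a factor
$O(k(s+b))$ of $\OPT$ on every stream, with no loss of accuracy.

Theorem \ref{thm:rand} also gives a competitive guarantee for the choice of
safe zones in geometric monitoring \cite{SSK,KSA}. Given any $K$ candidate
zones per site, spread half of the transition probability over them. Spread the
other half over single states, so that every stream has a schedule. For any
interval problem, the algorithm then sends $O(k\log(2kK))$ expected messages
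for each zone issued by the best offline assignment.

We do not know whether the guarantee for frequencies and quantiles can be
achieved in polynomial time for a rich library. It is also open which natural
classes of bounded-error protocols, such as sampling protocols in the style of
\cite{HYZ}, escape theorem \ref{thm:lb2}.

\appendix

\section{Transcripts and safe boxes, lemma \ref{lem:box}}
\label{app:box}

\begin{proof}
A \emph{local run} of strategy $p$ at site $i$ is a finite history, starting at
step $0$, as that site sees it. Its updates are permitted ones, its incoming
messages are arbitrary, and its outgoing messages are those that $p$ sends for
some outcome of its coins. In the synchronous model a run for clock reading $c$
consists of steps $0,\ldots,c$. In the asynchronous model, every step that the
site sees after step $0$ is of one of three kinds:
\begin{itemize}
\item a \emph{silent update}, with no messages;
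\item an update, followed by a block that begins with a message from the site;
\item no update, and a block that begins with a message from the coordinator.
\end{itemize}
Let $S_i(p,\pi,c)$ be the set of final states of local runs with transcript
$\pi$. The given execution shows that $x_i(t)\in S_i(p_i,\pi_i(t),c(t))$.

Now take any point $a$ of the box. For each $i$, fix a local run with
transcript $\pi_i(t)$ that ends at $a_i$. We combine these runs into one
stream. In the synchronous model we give each site the updates of its run at
their own steps.

In the asynchronous model we go in order through those steps $1\le t'\le t$ of
the given execution in which messages were sent. Each link used in step $t'$
has a corresponding block in its local run. For each such link, we first
deliver the silent updates that the run places between this block and the
previous one. Exactly one of the blocks begins with a message from its site,
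and we next deliver the update that triggers that block. After the last such
step we deliver all remaining silent updates.

Run the competitor on the new stream. Give the coordinator its original coins,
and give each site the coins of its local run. By induction on the order of
events, each site follows its local run and the coordinator sees exactly what
it saw in the given execution. So it gives the same answer, and the final state
is $a$. A competitor never errs, so that answer is correct for $a$.
\end{proof}

\section{Lower bound for deterministic competitors, theorem \ref{thm:lb1}}
\label{app:lb1}

\begin{proof}
Put $T=\lceil(1-\ep)(g-1)/(2\ep)\rceil$, so that $T+1\le g/\ep$. The answer
$(1+\ep)T$ is correct whenever $T\le f\le T+g-1$. No answer is acceptable for
both $f=T$ and $f=T+g$, because
\[
  (1+\delta)\ep(2T+g)<(1+\delta)(g-1+3\ep)\le(1+\delta)(g-\tfrac14)\le g.
\]

The stream first gives $T$ increments to site $1$. In a \emph{round} for a set
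$S$ of sites, each site of $S$ in turn receives $+1$, and then each in turn
receives $-1$. A \emph{phase with quiet site $j$} consists of $g$ rounds for
$\{1,\ldots,g\}\setminus\{j\}$. The stream continues with $\ell$ phases, whose
quiet sites are independent and uniform in $\{1,\ldots,g\}$.

\paragraph{The cost of $U$}
Fix the earlier phases, and suppose that they were followed by $g$ rounds for
all of $\{1,\ldots,g\}$. In each such round, with probability at least $1/3$
the answers in the middle and at the end are both acceptable. They then differ,
so a message was sent. The number of rounds with a message is at most $g$ and
has mean at least $g/3$. It is therefore at least $g/6$ with probability at
least $1/5$.

Fix coins for which this happens, and consider the first $\lceil g/6\rceil$
messages of these rounds. Since $\lceil g/6\rceil\le g/2$, with probability at
least $1/2$ none of them uses the link of the random site $j$. In that case,
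removing the updates of site $j$ changes nothing that any other party sees
until these messages have been sent. So they are also sent in the phase with
quiet site $j$. Each phase thus costs at least
$\frac15\cdot\frac12\cdot\frac g6$ messages in expectation, and some choice of
quiet sites gives at least $g\ell/60$ in total.

\paragraph{The competitor}
Each site has two modes. Initially it \emph{forwards} every update. On command
it becomes \emph{lazy}, and stays silent while its value remains in a window of
two consecutive integers. One bit of the command says whether its current value
is the lower or the upper one. When it leaves the window, or is told to stop,
it reports its position relative to the window and resumes forwarding.

If no site is lazy, the coordinator answers exactly. If the windows and the
known values imply $T\le f\le T+g-1$, it answers $(1+\ep)T$. If neither would
hold at the end of a step, it first tells all sites to resume forwarding. This
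is correct on every stream, whatever other commands are issued.

Our coordinator has the list of quiet sites built in. When the count reaches
$T$, it makes all of $\{1,\ldots,g\}$ lazy except the first quiet site. When
the forwarding site among these reports an increment, a phase with a different
quiet site has begun. The coordinator tells the new quiet site to forward, and
makes the old one lazy. Each window consists of the two values that its site
takes during rounds. On our stream this uses at most $T+g\le2g/\ep$ messages at
the start and at most four per phase.
\end{proof}

\section{Lower bound for bounded-error competitors, theorem \ref{thm:lb2}}
\label{app:lb2}

We use two lower bounds for two-party communication. Both hold with public
coins. By repetition, they hold whenever the acceptance probabilities in the
two cases are separated by a fixed interval of constant length.

\begin{fact}[\cite{KS,Raz}]
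\label{fac:disj}
Deciding whether two subsets of a $K$-element set are disjoint or have exactly
one common element requires $\Omega(K)$ bits.
\end{fact}

\begin{fact}[\cite{BJKS}]
\label{fac:gap}
Deciding whether $\xi',\eta'\in\{0,\ldots,L\}^{\ell}$ satisfy
$\|\xi'-\eta'\|_\infty\le1$ or $\|\xi'-\eta'\|_\infty\ge L$ requires
$\Omega(\ell/L^2)$ bits.
\end{fact}

\begin{proof}[Proof of theorem \ref{thm:lb2}]
Put
\begin{gather*}
  L=20K,\qquad \ell=KL^2,\qquad d=\ell+10^6\ell^2,\qquad V=10^3dL,\\
  G=V+L,\qquad \ep=\frac{2K}{dG},\qquad Z=\lceil2dG/\ep\rceil.
\end{gather*}
The items are $0,\ldots,d$. Each site holds at most $G$ copies of each item
$j\ge1$. Site $1$ holds at most $Z$ copies of item $0$, and site $2$ holds
none. The statistics are the frequencies $f_j$ and the scale $|D|$.

For $\xi,\eta\in\{0,\ldots,G\}^d$ we define a stream, starting from the empty
dataset. Site $1$ inserts $Z$ copies of item $0$, and then $\xi_j$ copies of
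each item $j\ge1$. Site $2$ inserts $G-\eta_j$ copies of each item $j\ge1$.
Finally, site $1$ deletes all copies of item $0$. At the end
$f_j=G+\xi_j-\eta_j$ and $\ep|D|\le4K$. If $\|\xi-\eta\|_\infty<K$, then
$|D|\ge dG/2$, and so $\ep|D|\ge K$.

Let $\DD$ be the following distribution on $(\xi,\eta)$. Independently for each
$j$, draw $u_j$ uniformly from $\{0,\ldots,V-1\}$, draw independent uniform
bits $a_j$ and $a_j'$, and put $\xi_j=u_j+a_j$ and $\eta_j=u_j+a_j'$. For
$0\le\rho<K$, let $\DD_\rho$ be the same except that $a_j'=a_j$ whenever
$u_j\equiv\rho\pmod K$. Every pair in the support of $\DD_\rho$ satisfies
\begin{equation}
\label{eq:round}
  \lceil(\xi_j-\rho)/K\rceil=\lceil(\eta_j-\rho)/K\rceil
  \qquad\text{for all }j.
\end{equation}
Let $\Sigma$ consist of the streams that come from the supports of the
$\DD_\rho$.

\paragraph{The protocols $P_\rho$}
The sites begin by forwarding every update. If the first update inserts $Z$
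copies of item $0$, both sites are told to stay silent until the count of item
$0$ changes. Meanwhile the last exact answer remains correct, since no
statistic can move by more than $2dG\le\ep Z$.

When that count changes, site $1$ reports it. The coordinator fetches the two
local totals. It also tests \eqref{eq:round} for the vectors $\xi,\eta$ defined
by the current local states, using a fingerprint of $O(\log K)$ bits with
one-sided error at most $1/3$. If item $0$ is gone and the test passes, it
answers $G$ for every $j\ge1$, and gives $f_0$ and $|D|$ exactly. This is
correct when \eqref{eq:round} holds, because then
$\|\xi-\eta\|_\infty<K\le\ep|D|$. In any other case, or upon any later update,
it fetches both states and the sites forward everything from then on.

Thus $P_\rho$ has bounded error on all streams, and costs $O(\log K)$ on those
from $\DD_\rho$. It is specified by $K$ and $\rho$.

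\paragraph{The lower bound}
Let $U$ have bounded error with accuracy $2\ep$, and expected cost at most $C$
on every stream in $\Sigma$. Call an execution \emph{cheap} if it costs at most
$100C$. Under each $\DD_\rho$ the execution is cheap with probability at least
$0.99$. Alice, holding $\xi$, can simulate site $1$ and the coordinator, while
Bob, holding $\eta$, simulates site $2$. With $O(C+1)$ bits they learn whether
the execution is cheap, and if it is, Alice learns the final answer. There are
two cases.

Suppose first that under $\DD$ the execution is cheap with probability at most
$0.98$. Given sets $S,S'\subseteq\{0,\ldots,K-1\}$, the players publicly draw
the $u_j$ and uniform bits $\beta_j$. Alice puts $a_j=\beta_j$ if
$u_j\bmod K\in S$, and otherwise draws $a_j$ privately. Bob does the same with
$a_j'$ and $S'$. The result has distribution $\DD$ if the sets are disjoint,
and $\DD_\rho$ if $S\cap S'=\{\rho\}$. Fact \ref{fac:disj} gives $C=\Omega(K)$.

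Suppose instead that under $\DD$ the execution is cheap with probability more
than $0.98$. Given $\xi',\eta'$ as in fact \ref{fac:gap}, the players use
public coins to form $d$ coordinates. The first $\ell$ are
$(u_j+\xi_j',\,u_j+\eta_j')$, with $u_j$ uniform in $\{0,\ldots,V-1\}$. The
others are drawn as in $\DD$. They then permute the coordinates uniformly at
random to obtain $(\xi,\eta)$.

We claim that if $\|\xi'-\eta'\|_\infty\le1$, then $(\xi,\eta)$ is within
$0.01$ of $\DD$ in total variation. Under $\DD$ the differences $\xi_j-\eta_j$
are independent, and each of $-1,0,1$ has probability at least $1/4$. Insert
one fixed value, of probability $p$, at a random position among $d-\ell$ such
samples. The likelihood ratio against $d-\ell+1$ independent samples is the
number of occurrences of that value divided by $p(d-\ell+1)$. Its variance is
at most $3/(d-\ell)$, so the distance is at most $1/\sqrt{d-\ell}$. We replace
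the $\ell$ fixed differences by samples one at a time, and find that the
difference vector is within $\ell/\sqrt{d-\ell}=10^{-3}$ of its law under
$\DD$. Conditioned on the difference vector, under either distribution, $\eta$
is within $dL/V=10^{-3}$ of uniform on $\{0,\ldots,V-1\}^d$. The total distance
is at most $3\cdot10^{-3}$, which proves the claim.

The players accept if the execution is cheap and the final estimates of
$f_1,\ldots,f_d$ all lie within $8K+1$ of $G$. With probability at least $2/3$
these estimates all have error at most $2\ep|D|\le8K$. So if
$\|\xi'-\eta'\|_\infty\le1$, the players accept with probability at least
$0.98-0.01-1/3>0.6$. If $\|\xi'-\eta'\|_\infty\ge L$, then some $f_j$ is at
least $20K$ from $G$, and they accept with probability at most $1/3$. Fact
\ref{fac:gap} gives $C=\Omega(\ell/L^2)=\Omega(K)$.
\end{proof}

\end{document}
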